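\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfP}{\mathsf P}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Var}{\mathrm{Var}}
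\newcommand{\Jmp}{\mathrm{Jmp}}
\newcommand{\rVar}{\overline{\mathrm{Var}}_{\mathfrak f}}
\newcommand{\Ju}{\mathrm J_u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Vanishing viscosity without uniform subdifferentiability]
{Vanishing-viscosity limits of infinite-dimensional rate-independent systems
without uniform subdifferentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mielke, Rossi and Savar\'e proved that vanishing-viscosity limits of
rate-independent systems are Balanced Viscosity (BV) solutions if the energy is
uniformly subdifferentiable with respect to the rate-independent dissipation.

We remove this assumption. Using only the chain rule and the closedness property
of the viscous problem, we prove that states and energies converge at every time,
and that the limit satisfies an exact energy balance for a relaxed total variation.
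The relaxation adds a defect, which for semiconvex energies is bounded by a
quadratic variation. Under a pointwise condition on stable states the defect
vanishes and the limit is a BV solution. In general it cannot be avoided: for a
semiconvex energy with compact sublevels, BV solutions may fail to exist.

Under a G\aa rding inequality we also bound the length of \emph{all} viscous
solutions, uniformly in the viscosity, and show that \emph{every} BV solution has
finite length.
\end{abstract}
\maketitle

\section{Introduction}

We study the limit as $\eps\downarrow0$ of the doubly nonlinear equation
\begin{equation}\label{dne}
\partial\Psi_\eps(\dot u_\eps(t))+\partial\cE_t(u_\eps(t))\ni0,\qquad
\Psi_\eps(v)=\Psi(v)+\eps^{-1}F(\eps\|v\|),
\end{equation}
in a Banach space $(V,\|\cdot\|)$. The energy $\cE$ is nonsmooth and nonconvex, and
$F$ is convex and superlinear. The potential $\Psi$ is positively $1$-homogeneous
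and need not control the norm. The typical case is $V=L^2(\Omega)$ with
$\Psi=\|\cdot\|_{L^1}$.

\subsubsection*{\bfseries Balanced Viscosity solutions}
The main theorem of Mielke, Rossi and Savar\'e \cite[Thm.~3.9]{MRS16} states that
solutions of \eqref{dne} subconverge to a \emph{Balanced Viscosity} (BV) solution.
(We use the numbering of the 2013 arXiv version.) A BV solution is a locally stable
curve satisfying
\[
\Var_\ff(u;[0,t])+\cE_t(u(t))=\cE_0(u(0))+\int_0^t\partial_r\cE_r(u(r))\dd r .
\]
Here $\Var_\ff$ measures the continuous part of the motion by $\Psi$, and the jumps
by a Finsler cost that records the viscosity.

The structural hypothesis of that theorem is condition \eqref{E3} below: the
remainder in the subgradient inequality must be uniformly $o(\Psi(v-u))$. For
\eqref{dne} itself, a remainder $o(\|v-u\|)$ is enough \cite{MRS13}. The stronger
condition provides a chain rule along limit curves, which may be nowhere
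differentiable in $V$. It can fail even for semiconvex energies on a Hilbert space.

\subsubsection*{\bfseries The chain rule in earlier work}
The extensions to metric spaces \cite{RS17} and to multi-rate systems \cite{MR23}
also rest on a chain rule for the limit curves; see \cite{CLR23} for the
difficulties in a model where none is available. Two examples in \cite{MRS16} point
to an obstruction. In Example~5.3 there, taken from \cite{Mie11}, the viscous limit
is not a BV solution, but the sublevels of the energy are not compact. In
Example~5.4 they are compact and the chain rule fails along a certain curve, but that
curve is not shown to be a viscous limit.

Defect measures for vanishing viscosity appear in \cite{Rou13,RSV21,RSS23}. For
$\Psi=0$, a case we do not treat, they are studied in \cite{AR17,ARS26}. In
\cite{ARS26} the defect is shown to be purely atomic when the critical set is
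rectifiable.

\subsubsection*{\bfseries Main results and plan of the paper}
We determine what happens when \eqref{E3} is dropped. Section~\ref{s2} contains the
assumptions, and Section~\ref{s3} the main statements.

\textbf{Theorem~\ref{main}} is the convergence theorem without \eqref{E3}. States
and energies converge at every time, and the limit satisfies the energy balance with
$\Var_\ff$ replaced by a relaxed variation $\rVar$.
\textbf{Theorem~\ref{compare}} compares the two variations. They agree under a
condition \eqref{E30} which is pointwise, one-sided, and involves only stable states.
Together the two theorems contain \cite[Thm.~3.9]{MRS16}.

One would like to keep $\Var_\ff$ with no extra hypothesis, at least for semiconvex
energies. \textbf{Theorem~\ref{sharp}} shows that this is impossible: both the
convergence and the existence statement become false.

\textbf{Theorem~\ref{length}} concerns the second main result of \cite{MRS16}, the
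uniform bound on $\int_0^T\|\dot u_\eps\|\dd t$ under a G\aa rding inequality. It was
proved there for quadratic $F$, stable initial data, and solutions produced by time
discretization; \cite{MZ14} also needs a special class of solutions. We remove all
three restrictions and obtain the bound for every BV solution as well. For semilinear
systems in Hilbert spaces, estimates valid for all parameterized solutions were
obtained in \cite{KT18}, by uniqueness and regularization of the viscous flow.

Section~\ref{s4} gives a formula for the defect. In Section~\ref{s5} we show that
$p$-Laplace energies with a double well and bounded loads yield BV solutions for every
$p>1$, although \eqref{E3} fails for $p<2d/(d+2)$. We then construct the
counterexamples, with $p=1$. The remaining proofs are in Sections~\ref{s6}
and~\ref{s7}. They use the time rescaling of \cite{EM06,MRS16}, and the splitting of a
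curve into stable and unstable parts from \cite{MRS16}.

\section{Notation, assumptions and preliminary results}\label{s2}

\subsection{Dissipation and energy}
We keep all the assumptions of \cite[\S2.1]{MRS16} except \eqref{E3}. The space $V$
is separable and has the Radon--Nikod\'ym property. The potential
$\Psi:V\to[0,\infty)$ is continuous, convex, positively $1$-homogeneous, and positive
away from $0$. The function $F\in \mathrm C^1([0,\infty))$ is convex and positive on
$(0,\infty)$, with $F(0)=F'(0)=0$ and $F'(r)\to\infty$ as $r\to\infty$. With the
bounded set $K^*:=\partial\Psi(0)$ one has
$\Psi_\eps^*(\xi)=\eps^{-1}F^*(\operatorname{dist}(\xi,K^*))$, and $F^*$ is positive
on $(0,\infty)$. The energy satisfies:
\begin{itemize}
\item[(E.0)] $\cE:[0,T]\times D\to\R$ is lower semicontinuous, and $\cE_t=+\infty$
outside $D\subset V$.
\item[(E.1)] The sublevels $D_E:=\{u\in D:\Psi(u)+\sup_t\cE_t(u)\le E\}$ are compact.
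\item[(E.2)] For $u\in D$ the derivative $\cP_t(u):=\partial_t\cE_t(u)$ exists and
$|\cP_t(u)|\le C_P(\Psi(u)+\cE_t(u))$. For $t\in(0,T)$, $\cP_t$ is upper
semicontinuous on each $D_E$.
\end{itemize}
By Gronwall's lemma, a bound on $\Psi(u)+\cE_t(u)$ at one time places $u$ in a fixed
sublevel. Both $\cE$ and $\cP$ are bounded on $[0,T]\times D_E$. With $\partial$ the
Fr\'echet subdifferential and the convention $0\cdot\infty=0$, set
\[
\fe_t(u):=\inf\{\|\xi-z\|_*:\ \xi\in-\partial\cE_t(u),\ z\in K^*\},\qquad
\ff_t(u;v):=\Psi(v)+\fe_t(u)\|v\| .
\]
We call $(t,u)$ \emph{stable} if $\fe_t(u)=0$. For a curve $s\mapsto(\sft(s),\sfu(s))$
we abbreviate
\[
\sfE:=\cE_\sft(\sfu),\qquad \sfP:=\cP_\sft(\sfu),\qquad \sfe:=\fe_\sft(\sfu).
\]

Our only structural assumptions are the following two properties of the viscous
problem; compare \cite[Thm.~2.3]{MRS16}.
\begin{itemize}
\item[(V.1)] \emph{Chain rule in $V$.} If $(\sft,\sfu):[a,b]\to[0,T]\times D_E$ is
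absolutely continuous in $\R\times V$, $\sft$ is nondecreasing, and
$\int_a^b\sfe\,(\dot\sft+\|\dot\sfu\|)\dd s<\infty$, then
\[
\sfE(a)-\sfE(b)+\int_a^b\sfP\,\dot\sft\dd s\le\int_a^b\ff_\sft(\sfu;\dot\sfu)\dd s .
\]
\item[(V.2)] \emph{Closedness.} The function $\fe$ is lower semicontinuous on
$[0,T]\times D_E$. If $(t_n,u_n)\to(t,u)$ in this set and
$\sup_n\fe_{t_n}(u_n)<\infty$, then $\cE_{t_n}(u_n)\to\cE_t(u)$.
\end{itemize}
\emph{All the assumptions listed so far are in force throughout the paper.}

\subsubsection*{\bfseries Subdifferentiability conditions}
Put $\Psi_\wedge(v):=\min\{\Psi(v),\Psi(-v)\}$. In \cite{MRS16} it is required that,
for every $E$, there is an upper semicontinuous
$\omega^E:[0,T]\times D_E\times D_E\to\R$ with $\omega_t^E(u,u)=0$ and
\begin{equation}\label{E3}\tag{E.3}
\cE_t(v)\ge\cE_t(u)+\la\xi,v-u\ra-\omega^E_t(u,v)\Psi_\wedge(v-u)
\qquad(u,v\in D_E,\ \xi\in\partial\cE_t(u)).
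\end{equation}
We write (E.3$_V$) for the weaker condition with $\|v-u\|$ in place of
$\Psi_\wedge(v-u)$. The energy is \emph{$\lambda$-semiconvex} if (E.3$_V$) holds with
$\omega^E_t(u,v)=\frac\lambda2\|v-u\|$. This is the case when $V$ is a Hilbert space
and $\cE_t+\frac\lambda2\|\cdot\|^2$ is convex. The next lemma is essentially
\cite[Prop.~2.4]{MRS13}; we prove it in the present form in Section~\ref{s6}.

\begin{lemma}\label{lemV}
Under \textup{(E.0)--(E.2)}, condition \eqref{E3} implies \textup{(E.3$_V$)}, and
\textup{(E.3$_V$)} implies \textup{(V.1)} and \textup{(V.2)}. In that case $(t,u)$ is
stable if and only if $K^*+\partial\cE_t(u)\ni0$.
\end{lemma}

We measure the failure of global stability by the \emph{gap}
\[
\gamma_t(u,v):=\cE_t(u)-\cE_t(v)-\Psi(v-u).
\]
If $(t,u)$ is stable and $\cE$ is $\lambda$-semiconvex, then
$\gamma_t(u,v)\le\frac\lambda2\|v-u\|^2$. Under \eqref{E3} one has instead
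$\gamma_t(u,v)\le\omega_t^E(u,v)\Psi_\wedge(v-u)$. Hence \eqref{E3} implies the
following condition, which we assume only where stated. For all $E,\eta>0$ and every
stable $(t,v)\in[0,T]\times D_E$,
\begin{equation}\label{E30}\tag{E.3$_0$}
\gamma_r(u,v)\le\eta\big(\Psi(v-u)+t-r\big)\quad
\text{for all stable $(r,u)\in[0,t]\times D_E$ close enough to $(t,v)$.}
\end{equation}

\subsection{Curves, Finsler cost and BV solutions}
We recall some notions from \cite[\S\S2.2, 3.1, 4.1]{MRS16}. By compactness,
$\Psi(v_n-w_n)\to0$ implies $\|v_n-w_n\|\to0$ for $v_n,w_n\in D_E$. Let $\Var_\Psi$ be
the total variation for the asymmetric distance $\Psi(v-u)$. A curve $\sfu$ that is
absolutely continuous for this distance has, almost everywhere, the metric derivative
$\Psi[\sfu'](s)=\lim_{h\to0}\Psi\big(\frac{\sfu(s+h)-\sfu(s)}h\big)$, whose integral is
$\Var_\Psi(\sfu)$. A curve $u\in\BV([0,T];D_E,\Psi)$, that is, one with finite
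$\Var_\Psi$, has one-sided limits $u(t_\pm)$ and a countable jump set $\Ju$. We set
$u(0_-):=u(0)$ and $u(T_+):=u(T)$.

A curve $(\sft,\sfu):[a,b]\to[0,T]\times D_E$ is \emph{admissible} if:
\begin{itemize}
\item $\sft$ is absolutely continuous and nondecreasing, and $\sfu$ is
$\Psi$-absolutely continuous;
\item on each component of the relatively open set $G:=\{\sfe>0\}$, $\sft$ is constant
and $\sfu$ is locally absolutely continuous in $V$;
\item $\sff:=\Psi[\sfu']+\sfe\|\dot\sfu\|$ is integrable, the last term being $0$
outside $G$.
\end{itemize}
It is a \emph{parameterized solution} if in addition $\sft$ is onto $[0,T]$,
$\dot\sft+\Psi[\sfu']>0$ a.e., and $\sfE$ is absolutely continuous with
$\dot\sfE=\sfP\dot\sft-\sff$.

The \emph{Finsler cost} $\Delta_t(u_0,u_1)$ is the infimum of $\int\sff$ over the
admissible curves from $u_0$ to $u_1$ with $\sft\equiv t$. Put
\[
\Jmp_\ff(u;[a,b]):=\sum_{t\in(a,b]}\Delta_t(u(t_-),u(t))+
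\sum_{t\in[a,b)}\Delta_t(u(t),u(t_+)).
\]
Define $\Jmp_\Psi$ in the same way with the cost $\Psi(u_1-u_0)$, and let
$\Var_\ff:=\Var_\Psi-\Jmp_\Psi+\Jmp_\ff$. A curve $u$ with finite $\Var_\Psi$ is a
\emph{BV solution} if
\begin{gather}
\fe_t(u(t))=0\quad\text{for all }t\in[0,T]\setminus\Ju,\label{S}\tag{S$_{\rm loc}$}\\
\Var_\ff(u;[0,t])+\cE_t(u(t))=\cE_0(u(0))+\int_0^t\cP_r(u(r))\dd r
\quad\text{for all }t\in(0,T].\label{Ef}\tag{E$_\ff$}
\end{gather}

\subsection{Viscous solutions}
A \emph{viscous solution} is a curve $u_\eps\in\AC([0,T];V)$, together with a selection
$\xi_\eps(t)\in-\partial\cE_t(u_\eps(t))\cap\partial\Psi_\eps(\dot u_\eps(t))$, such
that for $0\le a\le b\le T$
\begin{equation}\label{edb}
\int_a^b\big(\Psi_\eps(\dot u_\eps)+\Psi_\eps^*(\xi_\eps)\big)\dd t+\cE_b(u_\eps(b))
=\cE_a(u_\eps(a))+\int_a^b\cP_t(u_\eps)\dd t .
\end{equation}
Such solutions exist for every initial datum in $D$ under \eqref{E3}
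\cite[Thm.~2.4]{MRS16}. They also exist under (E.3$_V$) in the reflexive setting of
\cite{MRS13}, which covers the examples of Section~\ref{s5}.

By \eqref{edb}, the function $y(t):=\Psi(u_\eps(t))+\cE_t(u_\eps(t))$ satisfies
$y(t)\le y(0)+C_P\int_0^ty$. Moreover
$\ff_t(u_\eps;\dot u_\eps)\le\Psi_\eps(\dot u_\eps)+\Psi^*_\eps(\xi_\eps)$ by Young's
inequality. So there are $E$ and $C$, depending only on a bound for $y(0)$, with
\begin{equation}\label{apriori}
u_\eps(t)\in D_E,\qquad\int_0^T\ff_t(u_\eps;\dot u_\eps)\dd t\le C,\qquad
\int_0^TF^*(\fe_t(u_\eps))\dd t\le C\eps .
\end{equation}

\section{Relaxed Balanced Viscosity solutions}\label{s3}

\subsection{The relaxed total variation}
The functional $\Var_\ff$ allows viscous dissipation only at jumps. Relaxation allows
it at every scale.

\begin{definition}\label{defrel}
Let $u\in\BV([0,T];D_E,\Psi)$. A sequence $(u_n)\subset\AC([a,b];V)$ with values in a
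common sublevel \emph{approximates} $u$ on $[a,b]$ if
\[
u_n(t)\to u(t),\quad\cE_t(u_n(t))\to\cE_t(u(t))\quad\text{for all }t\in[a,b],
\qquad\int_a^b\fe_t(u_n)\dd t\to0 .
\]
Taking the infimum over such sequences, with $\inf\emptyset=+\infty$, we set
\[
\rVar(u;[a,b]):=\inf\,\liminf_{n\to\infty}\int_a^b
\big(\ff_t(u_n;\dot u_n)+\cP_t(u)-\cP_t(u_n)\big)\dd t .
\]
We call $u$ a \emph{relaxed BV solution} if it satisfies \eqref{S}, and \eqref{Ef}
with $\rVar$ in place of $\Var_\ff$.
\end{definition}

If $\cP_t$ is continuous on sublevels, the two power terms can be dropped. The
definition involves neither $\eps$ nor $F$. By (V.1), every curve satisfies
\begin{equation}\label{relchain}
\cE_a(u(a))-\cE_b(u(b))+\int_a^b\cP_t(u)\dd t\le\rVar(u;[a,b]).
\end{equation}

\subsection{Convergence and comparison with BV solutions}

\begin{theorem}[Convergence without \eqref{E3}]\label{main}
Let $u_\eps$ be viscous solutions with $u_\eps(0)\to u_0\in D$ and
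$\cE_0(u_\eps(0))\to\cE_0(u_0)$. Every sequence $\eps_k\downarrow0$ has a subsequence
for which there is a relaxed BV solution $u$ with
\[
u_{\eps_k}(t)\to u(t)\ \text{ in }V,\qquad\cE_t(u_{\eps_k}(t))\to\cE_t(u(t))
\qquad\text{for every }t\in[0,T].
\]
If $\cP_t$ is continuous on sublevels, or if \eqref{E30} holds, then also
\begin{equation}\label{dissconv}
\int_a^b\big(\Psi_{\eps_k}(\dot u_{\eps_k})+\Psi^*_{\eps_k}(\xi_{\eps_k})\big)\dd t
\to\rVar(u;[a,b])\qquad\text{for all }0\le a<b\le T.
\end{equation}
\end{theorem}

In particular, a relaxed BV solution starts from $u_0$ whenever the viscous problems
with this datum are solvable. The main difficulty is the convergence of the energies.
In \cite{MRS16} it is deduced from the chain rule for the limit curve, which is now
false in general.

Let $[u]_{a,b}:=\liminf\sum_i\|u(t_i)-u(t_{i-1})\|^2$, as the mesh of the partition of
$[a,b]$ tends to zero. This is the lower quadratic variation of $u$.

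\begin{theorem}[Size of the defect]\label{compare}
Let $u$ be a relaxed BV solution and $0\le a<b\le T$.
\begin{enumerate}
\item Equality holds in \eqref{relchain}, and $\Var_\ff(u;[a,b])\le\rVar(u;[a,b])$.
\item If \eqref{E30} holds, then $\Var_\ff(u;[a,b])=\rVar(u;[a,b])$, and $u$ is a BV
solution.
\item If $\cE$ is $\lambda$-semiconvex, $\cP_t$ is continuous on sublevels, and
$\Ju\cap[a,b]=\emptyset$, then
\begin{equation}\label{QV}
\rVar(u;[a,b])-\Var_\ff(u;[a,b])\le\tfrac\lambda2\,[u]_{a,b}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
Let $V=L^2(0,3)$, $\Psi=\|\cdot\|_{L^1}$, $F(r)=r^2/2$, $T=1$ and $\lambda>0$. There
are two $\lambda$-semiconvex energies, satisfying \textup{(E.0)--(E.2)} and the
inequality in \eqref{E3} with the constant $\omega\equiv\lambda/2$, and a stable
initial datum $u_0$, with the following properties.
\begin{enumerate}
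\item For the first energy, the relaxed BV solution starting from $u_0$ is unique on
$[0,T)$. It is continuous, it is the limit of the viscous solutions, and both sides of
\eqref{QV} equal $\frac\lambda2(b-a)$. In particular it is not a BV solution.
\item For the second energy, no BV solution starts from $u_0$.
\end{enumerate}
\end{theorem}

So the constant in \eqref{QV} is sharp, and \eqref{E30} cannot be weakened by fixing
$\eta>0$, however small.

\begin{remark}
We do not claim that under \eqref{E3} every BV solution is a relaxed one. Nor do we
have a formula for $\rVar$ in terms of the frozen-time costs $\Delta_t$ alone.
\end{remark}

\subsection{Solutions of finite length}
As in \cite[\S3.4]{MRS16}, suppose that for every $E$ there are $\alpha>0$ and
$\Lambda,L\ge0$ such that, for $u,v\in D_E$ and $\xi\in\partial\cE_t(u)$,
\begin{equation}\label{garding}
\begin{gathered}
\cE_t(v)-\cE_t(u)\ge\la\xi,v-u\ra+\alpha\|v-u\|^2-\Lambda\Psi_\wedge(v-u)\|v-u\|,\\
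|\cP_t(u)-\cP_t(v)|\le L\|u-v\|.
\end{gathered}
\end{equation}
This implies \eqref{E3}.

\begin{theorem}[Length of arbitrary solutions]\label{length}
Assume \eqref{garding}.
\begin{enumerate}
\item For every $C_0$ there is a $C$ such that $\int_0^T\|\dot u_\eps\|\dd t\le C$ for
all $\eps>0$ and all viscous solutions with $\Psi(u_\eps(0))+\cE_0(u_\eps(0))\le C_0$.
\item Every parameterized solution is absolutely continuous in $V$.
\item Every BV solution $u\in\BV([0,T];D_E,\Psi)$ has bounded variation in $V$. Its
jumps are joined by minimizers of the Finsler cost whose lengths in $V$ are summable.
\end{enumerate}
\end{theorem}

The last assertion is the property called $V$-parameterizability in \cite{MRS16}. An
explicit bound is given in Proposition~\ref{proplength}. Assertion (1) fails for
$\alpha=0$; see Example~\ref{exTV}.

\section{Parameterized solutions with a defect}\label{s4}

\begin{theorem}\label{param}
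Let $u$ be a relaxed BV solution. There are an admissible curve
$(\sft,\sfu):[0,S]\to[0,T]\times D_E$ and an increasing map $\sfs:[0,T]\to[0,S]$, with
$\sfs(0)=0$, $\sfs(T)=S$, $\sft\circ\sfs=\mathrm{id}$ and $u=\sfu\circ\sfs$, such that:
\begin{itemize}
\item[(P1)] $\sfE$ is Lipschitz, and it is strictly decreasing on every interval where
$\sft$ is constant.
\item[(P2)] The \emph{defect} $\rho:=-\dot\sfE+\sfP\dot\sft-\sff$ is nonnegative and
vanishes a.e.\ in $G$. Moreover $1-\rho\le\dot\sft+\sff\le1$ a.e.
\item[(P3)] For a.e.\ $s\notin G$,
\[
\rho(s)=\lim_{r\uparrow s,\ r\notin G}\frac{\gamma_{\sft(r)}(\sfu(r),\sfu(s))}{s-r}.
\]
\end{itemize}
\end{theorem}

Thus the unstable parts of the curve obey exactly the energy identity of a
parameterized solution. All the additional dissipation occurs on stable states. For
$\lambda$-semiconvex energies, (P3) gives a local form of \eqref{QV}, valid also inside
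jumps:
\[
\rho(s)\le\frac\lambda2\liminf_{r\uparrow s,\ r\notin G}
\frac{\|\sfu(s)-\sfu(r)\|^2}{s-r}\qquad\text{for a.e.\ }s\notin G.
\]
By (P2), $\Psi(\sfu(s)-\sfu(r))+\sft(s)-\sft(r)\le s-r$. So (P3) shows that
\begin{equation}\label{rho0}
\text{\eqref{E30} implies $\rho=0$ a.e.,}
\end{equation}
and then $(\sft,\sfu)$ is a parameterized solution.

\section{Examples}\label{s5}

Here $V=L^2(\Omega)$ and $\Psi=\|\cdot\|_{L^1}$, so that $K^*=\{|z|\le1\}$. A large
constant is tacitly added to each energy, so that (E.2) holds.

\begin{example}[The whole range $p>1$]\label{exp}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $1<p<\infty$,
$W(u)=\frac14(1-u^2)^2$, and
\[
\cE_t(u)=\int_\Omega\Big(\frac1p|\nabla u|^p+W(u)-\ell(t)u\Big)\dd x,\qquad
D=W^{1,p}(\Omega)\cap L^4(\Omega).
\]
We assume $\ell\in\mathrm C^1([0,T];L^2(\Omega))$ and
$\sup_t\|\ell(t)\|_{L^\infty}<\infty$. The energy is $1$-semiconvex and satisfies
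(E.0)--(E.2).

\emph{Condition \eqref{E30} holds.} A stable state solves
$-\Delta_pu+u^3-u=\ell(t)-z$ with $|z|\le1$ and Neumann boundary conditions. Testing
with $(\pm u-k)_+$, where $k\ge1$ and $k^3-k>\sup_t\|\ell(t)\|_{L^\infty}+1$, gives
$|u|\le k$. Bounded weak solutions of the Neumann problem for $-\Delta_pu=f$, with $f$
bounded, satisfy a uniform H\"older estimate on $\overline\Omega$ \cite[\S3]{Nit13}.
So for stable states, convergence in $L^2$ implies uniform convergence. Since
\[
\gamma_r(u,v)\le\tfrac12\|v-u\|^2\le\tfrac12\|v-u\|_{L^\infty}\Psi(v-u),
\]
\eqref{E30} follows. Hence all vanishing-viscosity limits are BV solutions, for every
$p>1$ and every $d$.

\emph{Condition \eqref{E3} fails if $p<2d/(d+2)$.} Suppose it holds. Given $m,w\in D$,
let $m_\tau$ minimize $\cE_t+\frac1{2\tau}\|\cdot-m\|^2$. Then
$(m-m_\tau)/\tau\in\partial\cE_t(m_\tau)$, $\cE_t(m_\tau)\le\cE_t(m)$, and
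$m_\tau\to m$ as $\tau\downarrow0$. Apply \eqref{E3} at $m_\tau$ with $v=m\pm w$ and
add. The linear terms sum to $\frac2\tau\|m-m_\tau\|^2\ge0$, so in the limit
\begin{equation}\label{midpoint}
\cE_t(m+w)+\cE_t(m-w)-2\cE_t(m)\ge-\sum_\pm\omega_t^E(m,m\pm w)\,\|w\|_{L^1},
\end{equation}
where $E$ depends only on the energies of $m$ and $m\pm w$.

Assume $0\in\Omega$. Take $\zeta\in\mathrm C_c^\infty(B_2;[0,1])$ with $\zeta=1$ on
$B_1$, and $0\ne\phi\in\mathrm C_c^\infty(B_1;[0,\frac12])$. For small $r$ set
\[
M=r^{-d/p},\qquad m(x)=\zeta(x/r)\operatorname{dist}(Mx_1,\tfrac13\mathbb Z),\qquad
w(x)=\phi(x/r).
\]
Since $p<d$, we have $rM\to\infty$. The energies stay bounded and $m,w\to0$ in $L^2$,
so the right side of \eqref{midpoint} is at least $-o(r^d)$. On the support of $w$ we
have $|\nabla m|=M\ge2|\nabla w|$. So the gradient term contributes at most
$CM^{p-2}r^{d-2}=Cr^{2d/p-2}=o(r^d)$ to the left side. The potential contributes
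$\int w^2(3m^2-1+\frac12w^2)\le-\frac12\int w^2=-cr^d$ with $c>0$. This is a
contradiction.
\end{example}

\begin{example}[The case $p=1$: proof of Theorem~\ref{sharp}]\label{exTV}
The mechanism is that of \cite[Ex.~5.3 and 5.4]{MRS16}. Let $\Omega=(0,3)$, $T=1$,
$F(r)=r^2/2$, $\delta>0$, $\lambda\ge0$, $M=2+\delta+\lambda$ and $\kappa\in\{0,1\}$.
On $D=\{u\in\BV(\Omega):0\le u\le1\}$ put
\[
\cE_t(u)=\delta|\mathrm Du|(\Omega)-\frac\lambda2\|u\|^2-\la\ell(t),u\ra,\qquad
\ell(t,x)=\begin{cases}M&\text{on }(0,1),\\1+t-\kappa(x-1)&\text{on }(1,2),\\
-M&\text{on }(2,3).\end{cases}
\]
This energy is $\lambda$-semiconvex and satisfies (E.0)--(E.2). Since
$\|v-u\|^2\le\Psi(v-u)$ on $D$, the inequality in \eqref{E3} holds with
$\omega\equiv\lambda/2$. Write $\chi_a:=\chi_{(0,1+a)}$ for $a\in[0,1]$, and take
$u_0=\chi_0$.

\emph{Subgradients.} Let $u\in D$ be nonincreasing, equal to $1$ on $(0,1)$ and to $0$
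on $(2,3)$. Every $v\in D$ satisfies $|\mathrm Dv|(\Omega)\ge\int_0^1v-\int_2^3v$, with
equality for $v=u$. So $\chi_{(0,1)}-\chi_{(2,3)}$ is a subgradient of the total
variation at $u$. Adding normals to the constraint $0\le u\le1$, we see that
$-\partial\cE_t(u)$ contains the function
\begin{equation}\label{xi}
\xi=\lambda u+\ell(t)\ \text{ on }(1,2)\cap\{u<1\},\qquad\xi=0\ \text{ elsewhere}.
\end{equation}
In particular $(0,\chi_a)$ is stable for every $a\in[0,1]$.

\emph{Stable states.} We claim that
\begin{equation}\label{rigid}
(t,u)\text{ stable},\quad\ell(t)>1\text{ on }(1,1+a)\quad\Longrightarrow\quad
u=1\text{ on }(0,1+a),\quad u=0\text{ on }(2,3).
\end{equation}
Let $v$ be $1$ on $(0,1+a)$, $u$ on $(1+a,2)$, and $0$ on $(2,3)$. For a.e.\
$x_1\in(0,1)$ and $x_2\in(2,3)$ we have
$|\mathrm Dv|(\Omega)\le1-u(x_1)+|\mathrm Du|(\Omega)+u(x_2)$. Average this over $x_1$
and $x_2$. Stability in the direction $v-u$ and convexity of the total variation then
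give
\begin{align*}
0&\le\delta\big(|\mathrm Dv|(\Omega)-|\mathrm Du|(\Omega)\big)
-\la\lambda u+\ell(t),v-u\ra+\Psi(v-u)\\
&\le-\int_0^1(1-u)-\int_2^3u-\int_1^{1+a}(\ell(t)-1)(1-u).
\end{align*}
This proves \eqref{rigid}.

\emph{Non-existence: $\kappa=0$, $\lambda>0$.} By \eqref{rigid}, for $t>0$ no state
other than $\chi_1$ is stable. A BV solution starting from $\chi_0$ therefore has
$u(0_+)=\chi_1$. Letting $t\downarrow0$ in \eqref{Ef} along $t\notin\Ju$ yields
\[
\Delta_0(\chi_0,\chi_1)=\cE_0(\chi_0)-\cE_0(\chi_1)=1+\lambda/2 .
\]
But $a\mapsto(0,\chi_a)$ is a stable, hence admissible, curve of cost $1$. This
contradiction proves Theorem~\ref{sharp}(2).

\emph{A moving front: $\kappa=1$.} Let $U_\eps(\tau)=0$ for $\tau\le0$. For $\tau>0$
let $U_\eps$ solve $\eps U_\eps'=\lambda U_\eps+\tau$ until it reaches $1$, and stay
equal to $1$ afterwards. Put $u_\eps(t,x)=U_\eps(t-x+1)$ on $(1,2)$ and
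$u_\eps(t,x)=u_0(x)$ elsewhere. The function \eqref{xi} equals $1+\eps\dot u_\eps$
where $0<u_\eps<1$, and it lies in $[0,1]$ elsewhere. So it belongs to
$\partial\Psi_\eps(\dot u_\eps)$. The total variation of $u_\eps(t)$ is constant, so
\eqref{edb} follows by differentiating the other terms of the energy. Thus $u_\eps$ is
a viscous solution.

Since $U_\eps(\tau)\ge\min\{1,\tau^2/2\eps\}$ for $\tau>0$, we get
$u_\eps(t)\to u(t):=\chi_t$. By Theorem~\ref{main}, $u$ is a relaxed BV solution. One
computes
\[
\frac{\mathrm d}{\mathrm dt}\cE_t(u(t))-\cP_t(u(t))=-1-\frac\lambda2,\qquad
\Psi(u(t)-u(r))=\|u(t)-u(r)\|^2=|t-r| .
\]
Hence $\Var_\ff(u;[a,b])=[u]_{a,b}=b-a$ and
$\rVar(u;[a,b])=(1+\frac\lambda2)(b-a)$, so \eqref{QV} is an equality. The curve $u$
has infinite length in $V$. Taking $\lambda=0$, we see that
Theorem~\ref{length}(1) fails for $\alpha=0$.

\emph{Uniqueness for $\kappa=1$.} Stability and an energy \emph{inequality} do not
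determine the front. They hold for every curve $\chi_{a(t)}$ with $a$ Lipschitz and
nondecreasing, $a(0)=0$, and $t\le a(t)\le\min\{1,t+\lambda/2\}$. We show that the
relaxed balance selects $a(t)=t$, by splitting the energy at a level $c\in(0,1)$. Set
$u^\flat=\min\{u,c\}$, $u^\sharp=u-u^\flat$, and
\[
\cE_t^\flat(u):=\delta|\mathrm Du^\flat|(\Omega)-\tfrac\lambda2\|u^\flat\|^2
-\la\ell(t),u^\flat\ra,\qquad\cE^\sharp:=\cE-\cE^\flat .
\]
By the coarea formula $|\mathrm Du|=|\mathrm Du^\flat|+|\mathrm Du^\sharp|$, so both
parts are lower semicontinuous. For $u,v\in D$, the function
$w=u^\flat+v^\sharp\in D$ satisfies
\[
\cE_t(w)\le\cE^\flat_t(u)+\cE^\sharp_t(v)+\lambda\la c-u^\flat,v^\sharp\ra
\le\cE^\flat_t(u)+\cE^\sharp_t(v)+\tfrac\lambda4\|v-u\|^2 .
\]
Semiconvexity, applied to $u$ and $w$, then gives
\[
\cE^\sharp_t(u)-\cE^\sharp_t(v)\le\Psi(v^\sharp-u^\sharp)+\fe_t(u)\|v-u\|
+\lambda\|v-u\|^2 .
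\]
Use this inequality in place of \eqref{slope} in the proof of (V.1) in
Section~\ref{s6}. The result is (V.1) for $\cE^\sharp$, with
$\Psi(\partial_t\sfu^\sharp)$ in place of $\Psi(\dot\sfu)$.

Now let $u$ be any relaxed BV solution with $u(0)=u_0$. By Lemma~\ref{equiv} it is
approximated by curves $u_n$ whose remainders \eqref{R} tend to zero. We have
$\Psi(\dot u_n)=\Psi(\partial_tu_n^\flat)+\Psi(\partial_tu_n^\sharp)$, so the chain
rule for $\cE^\sharp$ yields
\[
\cE_t^\flat(u_n(t))-\cE_0^\flat(u_n(0))+\Psi(u_n^\flat(t)-u_n^\flat(0))
+\int_0^t\!\!\int_1^2u_n^\flat\dd x\dd r\le\cR(u_n;[0,t]).
\]
Both parts of the energy converge, because they are lower semicontinuous and their sum
converges. So the left side, written for $u$, is at most $0$.

For $t\notin\Ju$, \eqref{rigid} gives $u^\flat(t)=c(\chi_t+g)$, where $g$ vanishes
outside $(1+t,2)$ and $u(t)\le g\le1$ on $(1+t,2)$. Likewise
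$\int_1^2u^\flat(r)\dd x\ge cr$ for a.e.\ $r$. Since
$|\mathrm Du^\flat(t)|(\Omega)\ge c$, we obtain
\[
-\frac{\lambda c^2}2+c\int_1^2(x-1-t)(\chi_t+g)\dd x+\frac{ct^2}2\le0 .
\]
Hence $\int_{1+t}^2(x-1-t)\,u(t,x)\dd x\le\lambda c/2$. Letting $c\downarrow0$ gives
$u(t)=\chi_t$ for $t\notin\Ju$. So $u(t_-)=u(t_+)$ for all $t<T$, and by (P1) there is
no jump in $[0,T)$. Together with Theorem~\ref{main}, this proves
Theorem~\ref{sharp}(1).
\end{example}

\section{Chain-rule inequalities}\label{s6}

\subsection{Curves in $V$: proof of Lemma~\ref{lemV}}
Since $\Psi\le C\|\cdot\|$, \eqref{E3} implies (E.3$_V$). Assume (E.3$_V$), with
$\omega^E\ge0$ without loss of generality. By the definition of $\fe$,
\begin{equation}\label{slope}
\cE_t(u)-\cE_t(v)\le\Psi(v-u)+\big(\fe_t(u)+\omega^E_t(u,v)\big)\|v-u\|
\qquad(u,v\in D_E).
\end{equation}

Let $(t_n,u_n)\to(t,u)$ in $[0,T]\times D_E$ with $\fe_{t_n}(u_n)\to c<\infty$. Then
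\eqref{slope} with $v=u$, and lower semicontinuity, give
$\cE_{t_n}(u_n)\to\cE_t(u)$. Choose $\xi_n\in-\partial\cE_{t_n}(u_n)$ and
$z_n\in K^*$ with $\|\xi_n-z_n\|_*\to c$. Let $\xi,z$ be their weak$^*$ limits along a
subsequence. Passing to the limit in (E.3$_V$), we get for every $E'\ge E$ and
$v\in D_{E'}$
\[
\cE_t(v)\ge\cE_t(u)-\la\xi,v-u\ra-\omega^{E'}_t(u,v)\|v-u\| .
\]
The points $v$ near $u$ with $\cE_t(v)\le\cE_t(u)+1$ lie in one sublevel. Hence
$\xi\in-\partial\cE_t(u)$ and $\fe_t(u)\le\|\xi-z\|_*\le c$. This proves (V.2). For a
constant sequence it shows that the infimum defining $\fe$ is attained when finite.

For (V.1), reparameterize so that $\dot\sft+\|\dot\sfu\|=1$ a.e. Then $\sfe$ is
integrable. By \eqref{slope} and the boundedness of $\omega^E$ and $\cP$,
\begin{equation}\label{hajlasz}
\sfE(r)-\sfE(s)\le(C+\sfe(r))|s-r|\qquad\text{for all }r\ne s.
\end{equation}
A function $\phi\in L^1$ with $|\phi(s)-\phi(r)|\le(g(r)+g(s))|s-r|$ for some
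$g\in L^1$ belongs to $W^{1,1}$ \cite[Lemma~1.2.6]{AGS08}. So $\sfE$ agrees a.e.\ with
an absolutely continuous function $\widetilde\sfE$. Lower semicontinuity gives
$\sfE\le\widetilde\sfE$ everywhere. Averaging \eqref{hajlasz} over $r$ near $s$ gives
the reverse inequality. Thus $\sfE$ is absolutely continuous.

Let $s$ be a point where $\sfE,\sft,\sfu$ are differentiable and $\sfe$ is finite and
approximately continuous. For $r\uparrow s$, \eqref{slope} gives
\begin{align*}
\sfE(r)-\sfE(s)&=\cE_{\sft(r)}(\sfu(r))-\cE_{\sft(r)}(\sfu(s))
-\sfP(s)\dot\sft(s)(s-r)+o(s-r)\\
&\le\Psi(\sfu(s)-\sfu(r))+\sfe(r)\|\sfu(s)-\sfu(r)\|
-\sfP(s)\dot\sft(s)(s-r)+o(s-r).
\end{align*}
Divide by $s-r$ and let $r\uparrow s$ along points where $\sfe(r)\to\sfe(s)$. We get
$-\dot\sfE+\sfP\dot\sft\le\ff_\sft(\sfu;\dot\sfu)$ a.e., and (V.1) follows. \qed

\subsection{Admissible transitions}
The next proof needs no a priori continuity of the energy along the curve, and no
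uniformity in \eqref{E30}.

\begin{lemma}\label{frozen}
If \eqref{E30} holds, then $\cE_t(u_0)-\cE_t(u_1)\le\Delta_t(u_0,u_1)$ for all
$u_0,u_1\in D$.
\end{lemma}

\begin{proof}
Let $(t,\sfu)$ be admissible on $[0,1]$ and join $u_0$ to $u_1$. Put
$m(s)=\int_0^s\sff$. For $\eta>0$, the function $g=\sfE+(1+\eta)m$ is lower
semicontinuous. Let $s$ be the smallest point of the closed set $\{g\le g(1)\}$. It
suffices to show that $s=0$, and then to let $\eta\downarrow0$. Suppose $s>0$. We find
$r<s$ with $g(r)\le g(s)$, which is a contradiction.

Suppose first that $[r,s)\subset G$ for some $r<s$. If
$\int_r^s\|\dot\sfu\|<\infty$, then (V.1) on $[r,s]$ gives $g(r)\le g(s)$. Otherwise,
since $\sfe\|\dot\sfu\|$ is integrable, there are $s_k\uparrow s$ with
$\sfe(s_k)\to0$. Then $g(r)\le g(s_k)$ by (V.1), and $g(s_k)\to g(s)$ by (V.2).

In the remaining case there are points $r\notin G$ arbitrarily close to $s$ on its
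left. Then $(t,\sfu(s))$ is stable by (V.2). For such $r$ close to $s$, \eqref{E30}
gives
\[
\sfE(r)-\sfE(s)\le(1+\eta)\Psi(\sfu(s)-\sfu(r))\le(1+\eta)(m(s)-m(r)).
\]
So again $g(r)\le g(s)$.
\end{proof}

\section{Convergence proofs and length estimates}\label{s7}

\subsection{Compactness and convergence of the energies}
Consider curves $w\in\AC([0,T];V)$ with values in some sublevel and with
$\int_0^T\fe_t(w)(1+\|\dot w\|)\dd t<\infty$. Their \emph{remainder}
\begin{equation}\label{R}
\cR(w;[a,b]):=\int_a^b\big(\ff_t(w;\dot w)-\cP_t(w)\big)\dd t+\cE_b(w(b))-\cE_a(w(a))
\end{equation}
is additive in the interval, and it is nonnegative by (V.1). A sequence $(u_n)$ of
such curves is \emph{asymptotically balanced} if, for some $u_0\in D$,
\[
\cR(u_n;[0,T])\to0,\quad\int_0^T\fe_t(u_n)\dd t\to0,\quad u_n(0)\to u_0,\quad
\cE_0(u_n(0))\to\cE_0(u_0).
\]

\begin{proposition}\label{compact}
An asymptotically balanced sequence has a subsequence that approximates, on $[0,T]$, a
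curve $u\in\BV([0,T];D_E,\Psi)$ satisfying \eqref{S}. This curve has a
parameterization as in Theorem~\ref{param} satisfying \textup{(P1)} and \textup{(P2)}.
Moreover, for $a<b$,
\begin{equation}\label{powerloss}
0\le\lim_{n\to\infty}\int_a^b\big(\cP_t(u)-\cP_t(u_n)\big)\dd t
\le\int_{\sfs(a)}^{\sfs(b)}\rho\dd s .
\end{equation}
\end{proposition}

\begin{proof}
Steps 1 and 3 follow the pattern of \cite[Prop.~7.1]{MRS16}.

\emph{Step 1: rescaling.} We have $0\le\cR(u_n;[0,t])\le\cR(u_n;[0,T])$. So the
Gronwall argument leading to \eqref{apriori} places all $u_n$ in one sublevel $D_E$
and bounds $S_n:=T+\int_0^T\ff_t(u_n;\dot u_n)\dd t$. Assume $S_n\to S$, and put
\[
m_n=\frac{S_n}S,\quad
\sfs_n(t)=\frac1{m_n}\Big(t+\int_0^t\ff_r(u_n;\dot u_n)\dd r\Big),\quad
\sft_n=\sfs_n^{-1},\quad\sfu_n=u_n\circ\sft_n .
\]
With $\sff_n:=\ff_{\sft_n}(\sfu_n;\dot\sfu_n)$ and the analogous notation
$\sfE_n,\sfP_n,\sfe_n$, we have on $[0,S]$
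\begin{gather}
\dot\sft_n+\sff_n=m_n\to1,\qquad\int_0^S\sfe_n\dot\sft_n\dd s\to0,\label{norm}\\
\sfE_n(s)=\sfE_n(0)-\int_0^s\big(m_n-\dot\sft_n-\sfP_n\dot\sft_n\big)\dd r
+\cR(u_n;[0,\sft_n(s)]).\notag
\end{gather}
The curves $\sfu_n$ are uniformly $\Psi$-Lipschitz with values in $D_E$, hence
equicontinuous in $V$. Along a subsequence, $(\sft_n,\sfu_n)\to(\sft,\sfu)$ uniformly
and $\sfP_n\dot\sft_n\to p$ weakly$^*$ in $L^\infty$. By Helly's theorem we may also
assume $\sfs_n\to\sfs$ pointwise. Then $\sft\circ\sfs=\mathrm{id}$, and
$u_n(t)\to u(t):=\sfu(\sfs(t))$ for every $t$. Furthermore
\[
\sfE_n\to\varphi\ \text{ uniformly},\qquad
\varphi(s):=\sfE(0)-\int_0^s(1-\dot\sft-p)\dd r,\qquad\sfE\le\varphi,
\]
the inequality by lower semicontinuity. Clearly $|p|\le C\dot\sft$. By (E.2) and
Fatou's lemma, for $r<s$,
\[
\int_r^sp=\lim_n\int_{\sft_n(r)}^{\sft_n(s)}\cP_t(u_n)\dd t
\le\int_{\sft(r)}^{\sft(s)}\cP_t(u)\dd t=\int_r^s\sfP\dot\sft .
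\]
The last equality holds because $u(\sft(s))=\sfu(s)$ outside the intervals where
$\sft$ is constant. Thus $p\le\sfP\dot\sft$ a.e.

\emph{Step 2: the limiting slope.} Define
\[
\hat\sfe(s):=\inf\big\{\liminf_n\sfe_n(s_n):s_n\to s\big\},\qquad
\widehat G:=\{\hat\sfe>0\}.
\]
The function $\hat\sfe$ is lower semicontinuous, so $\widehat G$ is relatively open. By
(V.2) we have $\hat\sfe\ge\sfe$, so $G\subset\widehat G$. Again by (V.2), and the
uniform convergence of $\sfE_n$,
\begin{equation}\label{offG}
\sfE=\varphi\quad\text{outside }\widehat G .
\end{equation}
On a compact interval $I\subset\widehat G$ we have $\sfe_n\ge c>0$ for large $n$. By
\eqref{norm}, $\sft$ is then constant on $I$, and $\|\dot\sfu_n\|\le m_n/c$ on $I$. So
$\sfu$ is Lipschitz in $V$ on $I$.

\emph{Step 3: lower semicontinuity.} On such an interval $I$, any weak$^*$ limit of
$\|\dot\sfu_n\|$ is at least $\|\dot\sfu\|$. Fix $k$. For large $n$ we have
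$\sfe_n\ge\min\{k,\inf_{j\ge k}\sfe_j\}$, and as $k\to\infty$ these functions increase
to $\liminf_j\sfe_j\ge\sfe$. Hence
\[
\int_I\sfe\|\dot\sfu\|\le\liminf_n\int_I\sfe_n\|\dot\sfu_n\| .
\]
Exhaust $G\cap(r,s)$ by finite unions of disjoint compact intervals, and use the lower
semicontinuity of $\Var_\Psi$. This gives
$\int_r^s\sff\le\liminf_n\int_r^s\sff_n=\int_r^s(1-\dot\sft)$ for all $r<s$. So
$(\sft,\sfu)$ is admissible and
\begin{equation}\label{fle}
\sff\le1-\dot\sft\quad\text{a.e.}
\end{equation}

\emph{Step 4: no energy is lost.} Let $J$ be a component of $\widehat G$, with left
endpoint $s_0$. Either $s_0\notin\widehat G$ or $s_0=0$. In both cases
$\sfE(s_0)=\varphi(s_0)$, by \eqref{offG} or by the definition of $\varphi$. On $J$ we
have $\dot\sft=p=0$, so $\dot\varphi=-1$. For $s_0<r<s$ with $s\in J$, (V.1) and
\eqref{fle} give
\begin{equation}\label{onG}
\sfE(r)-\sfE(s)\le\int_r^s\sff\le s-r=\varphi(r)-\varphi(s).
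\end{equation}
Let $r\downarrow s_0$. Since $\sfE$ is lower semicontinuous and
$\sfE(s_0)=\varphi(s_0)$, we get $\sfE(s)\ge\varphi(s)$. Therefore $\sfE=\varphi$ on
all of $[0,S]$, and equality holds throughout \eqref{onG}.

\emph{Step 5: conclusion.} We now have
$\cE_t(u_n(t))=\sfE_n(\sfs_n(t))\to\cE_t(u(t))$ for every $t$, so $(u_n)$ approximates
$u$. Property (P1) holds because $\dot\varphi=-1$ on intervals where $\sft$ is
constant. Next,
\[
\rho=(1-\dot\sft-\sff)+(\sfP\dot\sft-p)
\]
is a sum of two nonnegative terms, and both vanish a.e.\ in $\widehat G$. This gives
(P2) and \eqref{powerloss}. Finally, $\Var_\Psi(u;[0,T])\le S$, and $(t,u(t))$ is
stable for $t$ outside the countable set $\sft(G)$. By lower semicontinuity of $\fe$,
it is stable at every $t\notin\Ju$.
\end{proof}

\begin{lemma}\label{equiv}
The curve $u$ of Proposition~\ref{compact} is a relaxed BV solution, and it gives
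equality in \eqref{relchain} on every interval. Conversely, every relaxed BV solution
arises in this way.
\end{lemma}

\begin{proof}
Use $(u_n)$ as a competitor in Definition~\ref{defrel}. Since
$\cR(u_n;[a,b])\to0$ and the energies converge at $a$ and $b$, we get the reverse of
\eqref{relchain}.

Conversely, let $u$ be a relaxed BV solution. Let $Q$ be a countable dense subset of
$[0,T]$ containing $0$, $T$ and $\Ju$. For each $k$, take a sequence that realizes
$\rVar(u;[0,T])$ up to $1/k$, and choose a suitable term $w_k$ far out in it. By the
energy balance for $u$, we can arrange that $(w_k)$ is asymptotically balanced and
converges to $u$ on $Q$.

Let $\tilde u=\sfu\circ\sfs$ be the limit given by Proposition~\ref{compact}. It equals
$u$ on $Q$, so it has the same one-sided limits as $u$. For $t\notin Q$ we thus have
$\sfu(\sfs(t_-))=\sfu(\sfs(t_+))=u(t)$. Since $\sft\equiv t$ on
$[\sfs(t_-),\sfs(t_+)]$, (P1) forces $\sfs(t_-)=\sfs(t_+)$. Hence $\tilde u(t)=u(t)$.
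\end{proof}

\subsection{Proofs of the convergence and structure theorems}

\begin{proof}[Proof of Theorem~\ref{param}]
By Lemma~\ref{equiv}, only (P3) remains. For $r<s$,
\[
\gamma_{\sft(r)}(\sfu(r),\sfu(s))=\sfE(r)-\sfE(s)
+\big(\cE_{\sft(s)}(\sfu(s))-\cE_{\sft(r)}(\sfu(s))\big)-\Psi(\sfu(s)-\sfu(r)).
\]
Divide by $s-r$ and let $r\uparrow s$. For a.e.\ $s$ the limit is
$-\dot\sfE+\sfP\dot\sft-\Psi[\sfu']$, which equals $\rho(s)$ if $s\notin G$. All but
countably many points outside $G$ are limits from the left of points outside $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{apriori} and Jensen's inequality, $\int_0^T\fe_t(u_\eps)\dd t\to0$. By
\eqref{edb} and Young's inequality, $\cR(u_\eps;[0,T])\le0$. So $(u_{\eps_k})$ is
asymptotically balanced, and Proposition~\ref{compact} and Lemma~\ref{equiv} apply.

By \eqref{edb}, the convergence \eqref{dissconv} is equivalent to the vanishing of the
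limit in \eqref{powerloss}. If $\cP_t$ is continuous on sublevels, this follows from
dominated convergence. Under \eqref{E30} it follows from \eqref{rho0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
Equality in \eqref{relchain} is part of Lemma~\ref{equiv}. Take the parameterization
of Theorem~\ref{param}. Let $I_j$ be the nonempty intervals among
$(\sfs(t_-),\sfs(t))$ for $t\in(a,b]$ and $(\sfs(t),\sfs(t_+))$ for $t\in[a,b)$. Put
$N:=[\sfs(a),\sfs(b)]\setminus\bigcup_jI_j$. On each $I_j$ the function $\sft$ is
constant, and $G\cap N$ is countable.

Replace $\sfu$ on each $I_j$ by its affine interpolant. The new curve is
$\Psi$-Lipschitz, and its metric derivative equals $\Psi[\sfu']$ a.e.\ in $N$. Its
variation on $[\sfs(a),\sfs(b)]$ is $\Var_\Psi(u;[a,b])$, because the variation is
additive along segments and the endpoints of the segments are values or one-sided
limits of $u$. Therefore
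\[
\int_N\Psi[\sfu']\dd s=\Var_\Psi(u;[a,b])-\Jmp_\Psi(u;[a,b]).
\]
Let $d_j=\int_{I_j}(\sff+\rho)\dd s$ be the energy drop across $I_j$. Integrating the
definition of $\rho$ gives
\[
\rVar(u;[a,b])=\Var_\Psi(u;[a,b])-\Jmp_\Psi(u;[a,b])+\int_N\rho\dd s+\sum_jd_j .
\]
The restriction of $(\sft,\sfu)$ to $\overline{I_j}$ is admissible. So $d_j$ is at
least the Finsler cost between its endpoints, which proves (1). Under \eqref{E30} we
have $\rho=0$ by \eqref{rho0}, and $d_j$ is at most that cost by Lemma~\ref{frozen}.
This proves (2).

For (3), note that $u$ is continuous and stable on $[a,b]$. Sum the inequalities
$\gamma_{t_{i-1}}(u(t_{i-1}),u(t_i))\le\frac\lambda2\|u(t_i)-u(t_{i-1})\|^2$ over a
partition:
\[
\cE_a(u(a))-\cE_b(u(b))+\sum_i\int_{t_{i-1}}^{t_i}\cP_r(u(t_i))\dd r
\le\Var_\Psi(u;[a,b])+\frac\lambda2\sum_i\|u(t_i)-u(t_{i-1})\|^2 .
\]
As the mesh tends to zero, the left side tends to $\rVar(u;[a,b])$.
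\end{proof}

\subsection{Uniform length estimates}
The estimates of \cite{MZ14,MRS16} differentiate the equation in time, and so need an
approximation scheme. We use only the energy inequality. Comparing it with a convexity
inequality is the device behind the time regularity of energetic solutions in
\cite{MT04}. Here we average the comparison over arc length. For the related
monotonicity of the slope along gradient flows, see \cite[Thm.~2.4.15]{AGS08}, and
\cite{Shi24} for an approach by reparameterization.

\begin{proposition}\label{proplength}
Assume \eqref{garding} on $D_E$. Let $(\sft,\sfu):[a,b]\to[0,T]\times D_E$ be either
admissible, or absolutely continuous in $\R\times V$ with $\sft$ nondecreasing and
$\sff:=\ff_\sft(\sfu;\dot\sfu)$ integrable. Suppose that
\begin{equation}\label{enineq}
\sfE(s)+\int_r^s\sff\le\sfE(r)+\int_r^s\sfP\dot\sft\qquad\text{for all }r<s .
\end{equation}
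Put $B(s):=\Lambda\Var_\Psi(\sfu;[a,s])+L(\sft(s)-\sft(a))$ and
$Q:=\int_a^b\sfe\|\dot\sfu\|$. Then $\sfu\in\AC([a,b];V)$ and
\begin{equation}\label{lengthbound}
\int_a^b\|\dot\sfu\|\dd s\le\frac{B(b)}\alpha+
\min\Big\{\frac{\sfe(a)}{2\alpha},\ \sqrt{\frac{2Q}\alpha}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $r<s$ with $\sfe(r)<\infty$, and put $w=\sfu(s)-\sfu(r)$. By \eqref{garding},
\[
\sfE(s)\ge\sfE(r)-\Psi(w)-\big(\sfe(r)+\Lambda\Psi(w)\big)\|w\|+\alpha\|w\|^2
+\int_r^s\cP_{\sft(q)}(\sfu(s))\dot\sft(q)\dd q .
\]
Combine this with \eqref{enineq}, the bound $\Psi(w)\le\int_r^s\Psi[\sfu']$, and the
Lipschitz continuity of $\cP$. We obtain
\begin{equation}\label{key}
\int_r^s\sfe\|\dot\sfu\|+\alpha\|\sfu(s)-\sfu(r)\|^2\le
\big(\sfe(r)+B(s)-B(r)\big)\max_{r\le q\le s}\|\sfu(s)-\sfu(q)\| .
\end{equation}

\emph{Step 1: $\sfu$ is absolutely continuous in $V$.} Let $\mathcal L>0$ be its
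length. For $\sigma\in[0,\mathcal L]$, let $s(\sigma)$ be the first parameter at which
the length $\sigma$ is reached. Put
\[
v=\sfu\circ s,\qquad e=\sfe\circ s,\qquad\beta=B\circ s,\qquad
A(\sigma)=\int_0^\sigma e .
\]
Then $v$ is Lipschitz with $\|\dot v\|=1$ a.e., $\beta$ is nondecreasing with
$\beta(0)=0$, and $A(\mathcal L)=Q$. Inequality \eqref{key} gives
\begin{equation}\label{key2}
A(\sigma+h)-A(\sigma)+\alpha\|v(\sigma+h)-v(\sigma)\|^2\le
h\big(e(\sigma)+\beta(\sigma+h)-\beta(\sigma)\big).
\end{equation}
Since $A$ and $\beta$ are nondecreasing,
\begin{gather*}
\int_0^{\mathcal L-h}\big(he(\sigma)-A(\sigma+h)+A(\sigma)\big)\dd\sigma\le\int_0^hA,\\
\int_0^{\mathcal L-h}\big(\beta(\sigma+h)-\beta(\sigma)\big)\dd\sigma
\le hB(b)-\int_0^h\beta .
\end{gather*}
Moreover, \eqref{key2} at $\sigma=0$ gives $A(q)\le q(\sfe(a)+\beta(q))$. Hence
$\int_0^hA\le\frac12h^2\sfe(a)+h\int_0^h\beta$. Integrating \eqref{key2} in $\sigma$,
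we find
\[
\alpha\int_0^{\mathcal L-h}\frac{\|v(\sigma+h)-v(\sigma)\|^2}{h^2}\dd\sigma
\le\frac{\sfe(a)}2+B(b).
\]
As $h\downarrow0$, Fatou's lemma yields $\alpha\mathcal L\le\frac12\sfe(a)+B(b)$.

For $0<\theta<\mathcal L$ there is $\sigma\in(0,\theta)$ with $e(\sigma)\le Q/\theta$.
The bound just proved, applied on $[s(\sigma),b]$, gives
\[
\mathcal L\le\theta+\frac Q{2\alpha\theta}+\frac{B(b)}\alpha .
\]
This is trivial for $\theta\ge\mathcal L$. Minimizing over $\theta>0$ completes the
proof of \eqref{lengthbound} in this case.

\emph{Step 2: $(\sft,\sfu)$ is admissible.} Let $J$ be a component of $G$. Step 1
bounds the length of $\sfu$ on compact subintervals of $J$, uniformly. So $\sfu$ is
absolutely continuous in $V$ on $\overline J$. Unless $a\in J$, the left endpoint of
$J$ is stable. By Step 1, the length on $J$ is then at most $1/\alpha$ times the
increment of $B$ on $J$. Hence $\int_G\|\dot\sfu\|<\infty$.

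Now let $r\notin G$ and $s>r$. Let $\mu$ be the maximum of $\|\sfu(q)-\sfu(r)\|$ on
$[r,s]$, attained at $q_*$. Then \eqref{key} on $[r,q_*]$ gives
$\alpha\mu^2\le2\mu(B(s)-B(r))$. For arbitrary $r<s$, split $[r,s]$ at its first point
outside $G$, if there is one. We obtain
\[
\|\sfu(s)-\sfu(r)\|\le\int_{[r,s]\cap G}\|\dot\sfu\|+\frac2\alpha\big(B(s)-B(r)\big).
\]
So $\sfu\in\AC([a,b];V)$, and Step 1 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{length}]
By \eqref{edb} and Young's inequality, a viscous solution satisfies \eqref{enineq}
with $\sft(s)=s$. By \eqref{apriori}, $B(T)$ and $Q$ are bounded in terms of $C_0$.
This proves (1). Parameterized solutions satisfy \eqref{enineq} with equality, which
proves (2).

Under \eqref{E3}, every BV solution $u$ admits a parameterized solution $(\sft,\sfu)$
with $u(t)\in\sfu(\sft^{-1}(t))$ for all $t$ \cite[Prop.~4.7]{MRS16}. By (2), $\sfu$
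has finite length in $V$, so $u$ has bounded variation in $V$. On each interval
$\sft^{-1}(t)$ the integral of $\sff$ equals the energy drop. By Lemma~\ref{frozen},
this piece of $\sfu$ therefore minimizes the Finsler cost. The lengths of these pieces
sum to at most the length of $\sfu$, which proves (3).
\end{proof}

\end{document}
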